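\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqs}{\mathbb{F}_{q^{2}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\Lef}{\mathcal{L}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\urho}{\underline{\rho}}
\newcommand{\tp}[1]{{}^{t}{#1}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[A uniform computation of $K^{F}$-invariants]
{A uniform computation of $K^{F}$-invariants\\
for finite general linear and unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Henderson's formulas for the multiplicities of the
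irreducible characters of $GL_n(\Fq)$ and $U_n(\Fqs)$ in the permutation
characters of their symmetric spaces. The two groups are treated together,
and every case follows from one Schur function identity. Lusztig's formula
for symmetric spaces is not assumed: we prove directly what we need of it.
\end{abstract}
\maketitle

\section*{Introduction}

Let $k$ be an algebraic closure of a finite field $\Fq$ of odd characteristic
$p$, and let $F$ be a Frobenius map of $G=GL_n(k)$. Put $\delta=1$ if
$G^{F}\cong GL_n(\Fq)$, and $\delta=-1$ if $G^{F}\cong U_n(\Fqs)$. Given an
involution $\theta$ of $G$ commuting with $F$, and a group $K$ between
$(G^{\theta})^{\circ}$ and $G^{\theta}$, we want the multiplicity
$\langle\chi,\Ind_{K^{F}}^{G^{F}}(1)\rangle$ of each irreducible character
$\chi$ of $G^{F}$.

The answer is known. Bannai, Kawanaka and Song \cite{bks} found it for
$GL_n(\Fq)/Sp_n(\Fq)$, and Bannai and Tanaka \cite{bt} treated
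$GL_n(\Fq)/GL_{n/2}(\Fqs)$. The complete solution is due to Henderson
\cite{henderson}. He starts from Lusztig's formula
\cite[Theorem 3.3]{lusztig} for the multiplicity of a Deligne--Lusztig
character. He then works through ten cases, determining double cosets and
signs in each, and finishes with ten identities for characters of symmetric
groups, one of which draws on the proof of the Littlewood--Richardson rule.

Here we prove all of these results by one calculation. We regard $G/K$ as a
variety of matrices, so that a count of monomial matrices replaces the double
cosets. When Deligne--Lusztig characters are written as products of power
sums, this count has the form of Wick's formula for Gaussian moments. It is
therefore determined by its means and covariances, which fit in a table of
three rows. A single identity converts these into values on Schur functions.
As multiplicities are nonnegative, we never need the sign attached to an
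irreducible character.

In \S1 we list the results we quote and fix notation. In \S2 we prove
Lusztig's formula for $GL_n$ and derive the table. The symplectic, inner and
orthogonal cases are read off in \S\S3--5, and the Schur function identity is
proved in \S6. No result of \cite{henderson} or \cite{lusztig} is used. A
reader content to quote Lusztig's formula may omit \S1.1 and the proofs in
\S2.1.

As a sample, here are the multiplicities of the unipotent character
$\chi^{\rho}$, where $\chi^{(n)}$ is trivial. The numbers $P$ count certain
signed tableaux and are defined in \S1.2.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
K^{F} & \langle\chi^{\rho},\Ind_{K^{F}}^{G^{F}}(1)\rangle
 & \text{general case}\\ \hline
Sp_n(\Fq) & P_{-,-}(\rho') & \text{Theorem \ref{spthm}}\\
(GL_{n^{+}})^{F}\times(GL_{n^{-}})^{F} & P_{\delta}(\rho';n^{+}-n^{-})
 & \text{Theorem \ref{innerthm}}\\
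GL_{n/2}(\Fqs) & P_{-,-\delta}(\rho') & \text{Theorem \ref{innerthm}}\\
O_n^{\epsilon}(\Fq) & \frac12P_{\delta^{n-1},\delta^{n}}(\rho)
 +\frac{\epsilon}{2}P_{-,-}(\rho) & \text{Theorem \ref{orththm}}
\end{array}
\]

Several ingredients are borrowed. The strategy of \S2.1, stratifying by Borel
orbits and enlarging a finite group action to a torus action, goes back to
Deligne and Lusztig \cite[\S6]{dl} and to \cite{lusztig}. Liu and Nie
\cite{liunie} have recently extended Lusztig's method to finite rings, using
simply connected covers and Green functions; we need neither. Shi \cite{shi}
obtains Lusztig's formula for connected $K$ by an asymptotic method. The
induction in Lemma \ref{signlemma} is modelled on the rank one calculations of
Lusztig and Vogan \cite{lv}. The identity of \S6 is a rescaling of one due to
Bressoud \cite{bressoud} and to Ishikawa and Wakayama \cite{iw}. We prove it
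by two uses of Pieri's rule, as Warnaar \cite{warnaar} does for a
Hall--Littlewood analogue; a similar pair of strips appears in
\cite[\S5]{henderson}. Our contribution is the direct form of the argument in
\S2.1, and the uniform reduction of all cases to that identity.

\tableofcontents

\section{Background and Notation}

\subsection{Lefschetz Numbers}
Varieties are reduced and quasi-projective over $k$, and we identify
$\overline{\mathbb{Q}}_l$ with $\C$. For an automorphism $g$ of finite order
of a variety $V$, let $\Lef(g,V)$ be its alternating trace on
$H_c^{*}(V,\overline{\mathbb{Q}}_l)$, and put $\eu(V)=\Lef(1,V)$. We use the
following standard facts (see \cite[\S\S3, 6]{dl} and
\cite[Chapter 10]{dm}).
\begin{enumerate}
\item[(L1)] $\Lef$ is additive over finite partitions into stable locally
closed subsets, and multiplicative over products. Also $\eu(k)=1$ and
$\eu(k^{\times})=0$.
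\item[(L2)] If $V\to V'$ is an equivariant surjective morphism whose fibres
are affine spaces of one dimension (possibly $0$), then
$\Lef(g,V)=\Lef(g,V')$.
\item[(L3)] If a finite group $A$ acts on $V$ and commutes with $g$, then
$\Lef(g,V/A)=|A|^{-1}\sum_{a\in A}\Lef(ga,V)$.
\item[(L4)] If $g$ has order prime to $p$, then $\Lef(g,V)=\eu(V^{g})$.
\item[(L5)] If a torus $S$ acts on an affine variety $V$, then
$\eu(V)=\eu(V^{S})$.
\end{enumerate}
Call a surjective morphism $V\to V'$ an \emph{$A$-covering} if its fibres are
the orbits of a free action of a finite group $A$ of order prime to $p$. Then
(L2)--(L4) give $\eu(V)=|A|\,\eu(V')$.

\subsection{Combinatorial Notation}
We follow \cite{macdonald}. Thus $m_i(\mu)$ is the number of parts of $\mu$
equal to $i$, the transpose of $\mu$ is $\mu'$, and $\mu$ is \emph{even} if all
its parts are. The symbol $[\,\cdot\,]$ is $1$ if the enclosed statement holds
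and $0$ if not. Put $h_m(a,b)=\sum_{j=0}^{m}a^{j}b^{m-j}$, so that
$h_m(1,1)=m+1$ and $h_m(1,-1)=[2\mid m]$. For $e,e'\in\{\pm1\}$ define
\begin{align*}
P_{e,e'}(\mu)&=\prod_{i\text{ odd}}h_{m_i(\mu)}(1,e)
 \prod_{i\text{ even}}h_{m_i(\mu)}(1,e'),\\
\sum_{j}P_{e}(\mu;j)z^{j}&=\prod_{i\text{ odd}}h_{m_i(\mu)}(z,z^{-1})
 \prod_{i\text{ even}}h_{m_i(\mu)}(1,e).
\end{align*}
In particular $P_{-,-}(\mu)=[\mu'\text{ even}]$.

These are the numbers occurring in \cite{henderson}. A signed tableau of shape
$\mu$ amounts to a choice, for each $i$, of how many rows of length $i$ end in
$+$. Each odd row contributes $\pm1$ to the excess of plus signs over minus
signs, and each even row contributes $0$. Reversal of rows fixes the odd rows
and exchanges the two kinds of even row. So $P_{+}(\mu;j)$ counts the signed
tableaux with excess $j$, and $P_{-}(\mu;j)$ counts those among them that are
fixed by reversal.

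A linear functional $\E$ on a polynomial ring is \emph{Gaussian}, with mean
$\mathsf{m}$ and symmetric covariance $\mathsf{c}$, if for all variables
$x_1,\dots,x_j$ (repetitions allowed)
\[
\E(x_1\cdots x_j)=\sum_{\pi}\ \prod_{\{a\}\in\pi}\mathsf{m}(x_a)
\prod_{\{a,b\}\in\pi}\mathsf{c}(x_a,x_b).
\]
Here $\pi$ runs over the partitions of $\{1,\dots,j\}$ into singletons and
pairs. If the variables fall into groups with covariance zero between
different groups, then $\E$ is the tensor product of its restrictions to the
groups.

Let $\Lambda=\C[p_1,p_2,\dots]$ be the ring of symmetric functions, with Schur
basis $s_\rho$. For $a,b\in\C$ and $c=\pm1$, let $\E_{a,b,c}$ be the Gaussian
functional on $\Lambda$ with
\[
\mathsf{m}(p_r)=a^{r}+b^{r}-[2\mid r]\,c^{r/2},\qquad
\mathsf{c}(p_r,p_{r'})=[r=r']\,rc^{r}.
\]
Put $\beta(\mu)=\sum_j\lfloor\mu_j/2\rfloor$. The following is proved in \S6.

\begin{proposition}\label{combprop}
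\textup{(1)} For every partition $\rho$,
\[
\E_{a,b,c}(s_\rho)=c^{\beta(\rho')}\prod_{i\text{ odd}}h_{m_i(\rho')}(a,b)
\prod_{i\text{ even}}h_{m_i(\rho')}(1,abc).
\]
In particular, $\E_{1,e,c}(s_\rho)=c^{\beta(\rho')}P_{e,ce}(\rho')$ for
$e=\pm1$.

\textup{(2)} Let $\E$ be the Gaussian functional on $\Lambda\otimes\Lambda$ with
mean zero whose only nonzero covariances are
$\mathsf{c}(p_r\otimes1,1\otimes p_r)=rc^{r}$. Then
$\E(s_\rho\otimes s_\mu)=[\rho=\mu]\,c^{|\rho|}$.
\end{proposition}

\subsection{Characters of $GL_n(\Fq)$ and $U_n(\Fqs)$}
Let $F_0(g)$ be the matrix $(g_{ij}^{q})$ if $\delta=1$, and its inverse
transpose if $\delta=-1$. Every Frobenius map is conjugate to one of these.
Put $Q=\delta q$ and $M_\ell=\{t\in k^{\times}\mid t^{Q^{\ell}}=t\}$, a cyclic
group of order $|Q^{\ell}-1|$.

Let $L$ be the direct limit of the character groups of the $M_\ell$, taken
along the transposes of the norm maps, and let $\sigma(\xi)=\xi^{Q}$. The
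characters of $M_\ell$ are the fixed points of $\sigma^{\ell}$ in $L$. We write
$-1$ for the element of order $2$ in $L$. For $\xi\in L$, let $m_\xi$ be the
size of its $\sigma$-orbit, and put $\delta_\xi=\delta^{m_\xi}$. Let
$d_\xi=\pm1$ be the value at $-1$ of $\xi$ as a character of $M_{m_\xi}$. As a
character of $M_{rm_\xi}$, it takes the value $d_\xi^{r}$ at $-1$.

Take one copy of $\Lambda$ for each $\sigma$-orbit in $L$, with power sums
$p_r(\xi)$ of degree $rm_\xi$, and form the tensor product of these copies. It
has the basis $s_{\urho}=\prod_\xi s_{\rho_\xi}(\xi)$, where $\urho$ assigns a
partition $\rho_\xi$ to each orbit, almost all empty. Sums and products over
$\xi$ always run over orbits.

Let $\bp$ be a monomial of degree $n$ in the $p_r(\xi)$. Choose a permutation
matrix $w$ with one cycle of length $\ell=rm_\xi$ for each factor $p_r(\xi)$,
and put $F(g)=wF_0(g)w^{-1}$. On the diagonal torus $T$ we have
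$F(t)_{w(i)}=t_i^{Q}$. So $T^{F}$ has one factor for each cycle, and any
coordinate $t_i$ in the cycle identifies this factor with $M_\ell$. Let
$\lambda$ be the character of $T^{F}$ which on this factor is $\xi$, for one
chosen coordinate. In the coordinate $t_i$ it is given by some
$\lambda_i\in L$, and $\lambda_{w(i)}=\sigma^{-1}(\lambda_i)$. Thus $\lambda_i$
runs $r$ times through the orbit of $\xi$ as $i$ runs through the cycle.

By Lang's theorem there is a $g_w\in G$ with $g_w^{-1}F_0(g_w)=w$, and
conjugation by $g_w$ identifies $G^{F}$ with $G^{F_0}$. Let $R(\bp)$ be the
Deligne--Lusztig character $R_T^{\lambda}$, and extend $R$ linearly.

\begin{theorem}[{Green \cite{green}; Lusztig--Srinivasan
\cite[Theorem 3.2]{ls}}]\label{charthm}
For $s_{\urho}$ of degree $n$ we have $R(s_{\urho})=\pm\chi^{\urho}$ with
$\chi^{\urho}$ irreducible. Each irreducible character arises from exactly one
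$\urho$.
\end{theorem}

This is the labelling used in \cite{henderson}. The unipotent characters are
those with $\rho_\xi$ empty for all $\xi\neq1$.

\subsection{Matrix Models for $G/K$}
Let $X\subset G$ be one of the following $G$-varieties:
\begin{itemize}
\item the invertible alternating matrices, with $g\cdot x=gx\,\tp{g}$;
\item the invertible symmetric matrices, with $g\cdot x=gx\,\tp{g}$;
\item the matrices with $x^{2}=1$, with $g\cdot x=gxg^{-1}$.
\end{itemize}
We speak of \emph{forms} in the first two cases and of \emph{involutions} in
the third. Put $F_X(x)=\kappa F(x)$, where $\kappa=1$ for forms and
$\kappa=\pm1$ for involutions. Then $F_X(g\cdot x)=F(g)\cdot F_X(x)$. We write
$X^{F}$ for the fixed set of $F_X$. The action of $g_w$ identifies it with
$X^{F_0}$.

Any $\theta$ has the form $g\mapsto x\,\tp{g}^{-1}x^{-1}$ or
$g\mapsto xgx^{-1}$ with $x$ in one of these varieties, and then $G^{\theta}$
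is the stabilizer $G_x$. As $\theta$ commutes with $F$, the matrix $F(x)$ is a
multiple of $x$. For an involution the multiple is $\pm1$, and a form can be
rescaled to make it $1$. Hence, for $K=G^{\theta}$, the character
$\Ind_{K^{F}}^{G^{F}}(1)$ is the permutation character $1_\Orb$ of a
$G^{F}$-orbit $\Orb\subset X^{F}$.

Except for symmetric forms, $G_x$ is connected and $\Orb=(G\cdot x)^{F}$. For
symmetric forms there are two orbits, represented by $x$ and by $g\cdot x$,
where $g^{-1}F(g)\in G_x\setminus G_x^{\circ}$. Since $\det(g)^{Q-1}=-1$, they
are distinguished by the class of the determinant in $M_1/M_1^{2}$. For odd
$n$ a nonsquare scalar exchanges them. For even $n$ their stabilizers are
$O_n^{+}(\Fq)$ and $O_n^{-}(\Fq)$.

For a permutation $\tau$ with $\tau^{2}=1$, let $N_\tau$ be the set of
$y\in X$ whose nonzero entries are exactly the $y_{i,\tau(i)}$. Every monomial
matrix in $X$ lies in some $N_\tau$. Put $\gamma=1$ for forms and $\gamma=-1$
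for involutions. Each $y\in N_\tau$ has
$y_{\tau(i),i}=\pm y_{i,\tau(i)}^{\gamma}$, and its stabilizer in $T$ is
\[
T_\tau=\{t\in T\mid t_{\tau(i)}=t_i^{-\gamma}\text{ for all }i\}.
\]
The torus $S_\tau=T_\tau^{\circ}$ determines $\tau$, and $F$ carries $S_\tau$
to $S_{w\tau w^{-1}}$. For forms, $N_\tau$ is empty or a single $T$-orbit. For
involutions, its $T$-orbits are distinguished by the diagonal entries.

For $s\in T_\tau$, let $Z_{\tau,s}$ be the centralizer of $s$ and $S_\tau$ in
$G$. It is a product of general linear groups, one for each \emph{block} of a
partition of $\{1,\dots,n\}$. For involutions, the blocks are the orbits of
$\tau$. For forms, they are the sets
$I_\pm=\{i\mid\tau(i)=i,\ s_i=\pm1\}$ and the remaining singletons.

\begin{lemma}\label{bruhatlemma}
Let $TU$ be a Borel subgroup with unipotent radical $U$. Each $U$-orbit in $X$
contains exactly one monomial matrix $y$, and the stabilizer $U_y$ is an
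affine space. If $y\in N_\tau$ and $s\in T_\tau$, then
$U_y\cap Z_{\tau,s}=1$.
\end{lemma}
\begin{proof}
Let $U\times U$ act on $G$ by $u_1g\,\tp{u_2}$ for forms, and by
$u_1gu_2^{-1}$ for involutions. By the Bruhat decomposition, the orbit of
$x\in X$ contains a unique monomial matrix $y$. Now $X$ is the fixed set of
$g\mapsto\pm\tp{g}$ or of $g\mapsto g^{-1}$, and this map is compatible with
exchanging $u_1$ and $u_2$. So $y\in X$ by uniqueness. Over a large finite
field, the pairs $(u_1,u_2)$ carrying $y$ to $x$ form a coset of a $p$-group,
stable under the exchange. As $p$ is odd, one of them has $u_1=u_2$.

The Cayley transform $u\mapsto(u-1)(u+1)^{-1}$ identifies $U_y$ with a linear
space. Finally, the involution of $G$ defined by $y$ carries
$U\cap Z_{\tau,s}$ to the opposite unipotent subgroup of $Z_{\tau,s}$, so it
fixes no element of it other than $1$.
\end{proof}

\section{Multiplicities of Deligne--Lusztig Characters}

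Keep $\bp$, $w$, $F$ and $\lambda$ as in \S1.3. Let $U$ be the upper
unitriangular group. For an $F$-stable $Z=Z_{\tau,s}$, put $U_Z=U\cap Z$ and
\[
\varepsilon(Z)=(-1)^{\dim U_Z/(U_Z\cap FU_Z)}.
\]

\subsection{Lusztig's Formula for $GL_n$}
In our notation, \cite[Theorem 3.3]{lusztig} takes the following form.

\begin{theorem}\label{lusztigthm}
For every $G^{F}$-orbit $\Orb\subset X^{F}$,
\[
\langle R_T^{\lambda},1_\Orb\rangle=\frac{1}{|T^{F}|}
\sum_{\substack{\tau^{2}=1\\ \tau w=w\tau}}|\Orb\cap N_\tau|
\sum_{s\in T_\tau^{F}}\lambda(s)\,\varepsilon(Z_{\tau,s}).
\]
\end{theorem}

The signs come from a lemma which does not involve $F$.

\begin{lemma}\label{signlemma}
Let $y\in N_\tau$ and $s\in T_\tau$, and let $TU_1$, $TU_2$ be Borel subgroups
of $Z_{\tau,s}$. Then $D=\{u\in U_1\mid u\cdot y\in TU_2\cdot y\}$ satisfies
$\eu(D)=(-1)^{\dim U_1/(U_1\cap U_2)}$.
\end{lemma}
\begin{proof}
Both sides are products over the blocks, so we consider one block. If
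$U_1=U_2$, then $D$ is an affine space. Suppose that $U_1\neq U_2$.

For involutions, the block is $GL_2$, and we may take $U_1$ upper and $U_2$
lower triangular. The condition is that the upper right entry of $u\cdot y$ be
nonzero. This entry is $y_{12}-u_{12}^{2}/y_{12}$, so $D$ is a line minus two
points, as required.

For forms, $y$ is diagonal on the block. A Borel subgroup containing $T$
corresponds to an ordering of the indices, its root subgroups adding multiples
of earlier rows to later rows. Its orbit through $y$ consists of the symmetric
$x$ whose principal submatrices $x_I$ are invertible for all initial segments
$I$. Choose $i$ immediately before $j$ in the ordering for $U_2$, such that $j$
precedes $i$ in the ordering for $U_1$. Transposing them gives a third
ordering, with one disagreement fewer with that of $U_1$. Let $D'$ be the
variety defined with this ordering in place of that of $U_2$. By induction, it
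suffices to show that $\eu(D)=-\eu(D')$.

Let $\Omega$ be the set of $u\in U_1$ such that $x=u\cdot y$ has $x_I$
invertible for all initial segments $I$ common to the second and third
orderings. Let $J$ be the set of indices before $i$ and $j$ in these
orderings, and let
$\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$
be the Schur complement of $x_J$ in $x_{J\cup\{i,j\}}$, with rows in the order
$i,j$. On $\Omega$ we have $ac\neq b^{2}$, and
\[
D=\{a\neq0\},\qquad D'=\{c\neq0\}.
\]
The root subgroup of $U_1$ which adds $z$ times row $j$ to row $i$ acts on
$\Omega$ by left multiplication, and sends $(a,b,c)$ to
$(a+2bz+cz^{2},\,b+cz,\,c)$. This action gives isomorphisms
\[
D\setminus D'\cong k^{\times}\times\{a=c=0\},\qquad
D'\cong k\times\Omega_0,\quad\text{where }\Omega_0=\{b=0\}.
\]
Under the second, $D'\setminus D$ is given by $cz^{2}=-a$, where $a$ and $c$
are now nowhere zero functions on $\Omega_0$. So it is a $\{\pm1\}$-covering of
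$\Omega_0$. Hence $\eu(D)=\eu(D')-2\,\eu(\Omega_0)=-\eu(D')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lusztigthm}]
Replace $X$ by the $G$-orbit containing $\Orb$. We first prove the formula
with $X^{F}$ in place of $\Orb$.

\emph{Step 1: stratification.} Let $(g_0,s)\in G^{F}\times T^{F}$ act on
$Y=\{g\in G\mid g^{-1}F(g)\in FU\}$ by $g\mapsto g_0gs^{-1}$. By definition,
$R_T^{\lambda}(g_0)=|T^{F}|^{-1}\sum_s\lambda(s)\Lef((g_0,s),Y)$. By Lang's
theorem, the map $(g,x_0)\mapsto(g^{-1}F(g),\,g^{-1}\cdot x_0)$ induces a
bijective morphism from $(Y\times X^{F})/G^{F}$ to
\[
\Sigma=\{(v,x)\in FU\times X\mid v\cdot F_X(x)=x\}.
\]
Here $s$ acts by $(v,x)\mapsto(svs^{-1},s\cdot x)$. So (L1)--(L3) give
\[
\langle R_T^{\lambda},1_{X^{F}}\rangle
=\frac{1}{|T^{F}|}\sum_{s\in T^{F}}\lambda(s)\Lef(s,\Sigma).
\]
For a $T$-orbit $O\subset N_\tau$, put
\[
\Sigma_O=\{(v,u,y)\in FU\times U\times O\mid v\cdot F_X(y)=u\cdot y\}.
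\]
By Lemma \ref{bruhatlemma}, the Borel orbits $U\cdot O$ partition $X$, and
$(v,u,y)\mapsto(vF(u)^{-1},u\cdot y)$ maps $\Sigma_O$ onto the part of $\Sigma$
where $x\in U\cdot O$, with affine spaces of one dimension as fibres. Let $s$
act on $\Sigma_O$ by conjugating $v$ and $u$ and acting on $y$. Then
$\Lef(s,\Sigma)=\sum_O\eu(\Sigma_O^{s})$ by (L1), (L2) and (L4). Only terms
with $s\in T_\tau$ contribute.

\emph{Step 2: a torus action.} Write $S=S_\tau$ and $Z=Z_{\tau,s}$. The group
$H=\{t\in T\mid t^{-1}F(t)\in S\}$ has the same dimension as $S$. Since
$F(t)\cdot y=t\cdot y$ for $t\in H$ and $y\in O$, it acts on $\Sigma_O^{s}$ by
\[
(v,u,y)\mapsto(F(t)vF(t)^{-1},\,F(t)uF(t)^{-1},\,t\cdot y).
\]
If the torus $H^{\circ}$ has a fixed point, then $H^{\circ}\subset T_\tau$.
This forces $H^{\circ}=S$, so $F(S)=S$ and $\tau w=w\tau$. By (L5), the other
$\tau$ contribute nothing. If $\tau w=w\tau$, then indeed $H^{\circ}=S$, and
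$\eu(\Sigma_O^{s})=\eu(\Pi)$, where
\[
\Pi=\{(v,u,y)\in FU_Z\times U_Z\times O\mid v\cdot F_X(y)=u\cdot y\}.
\]
It remains to show that $\eu(\Pi)=|O^{F}|\,\varepsilon(Z)$.

\emph{Step 3: two coverings.} Distinct $T$-orbits in $N_\tau$ lie in distinct
$Z$-orbits. So if $F_X(O)\neq O$, then $\Pi$ and $O^{F}$ are both empty.
Otherwise choose $y_0\in O^{F}$, and put
\[
\widetilde\Pi=\{(v,u,t)\in FU_Z\times U_Z\times T/S\mid
vF(t)\cdot y_0=ut\cdot y_0\}.
\]
This is a $T_\tau/S$-covering of $\Pi$. The group
$A=\{a\in T/S\mid a^{-1}F(a)\in T_\tau/S\}$ has order $|T_\tau/S|\,|O^{F}|$,
which is prime to $p$. It acts freely on $\widetilde\Pi$ by
$(v,u,t)\mapsto(ava^{-1},aua^{-1},at)$. With $u'=t^{-1}ut$ and $v'=t^{-1}vt$,
the equation of $\widetilde\Pi$ reads
\[
u'\cdot y_0=v'\cdot y',\qquad\text{where }y'=t^{-1}F(t)\cdot y_0\in O.
\]
So $u'$ lies in the variety $D$ of Lemma \ref{signlemma}, formed with $y_0$,
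$U_1=U_Z$ and $U_2=FU_Z$. Conversely, each $u'\in D$ determines $v'$ and $y'$
uniquely, by Lemma \ref{bruhatlemma}. By Lang's theorem it then determines a
coset of $A$ of possible values of $t$. Thus $\widetilde\Pi$ is an
$A$-covering of $D$, and
$\eu(\Pi)=|O^{F}|\,\eu(D)=|O^{F}|\,\varepsilon(Z)$.

\emph{Step 4: the two orbits of symmetric forms.} For $g\in Y$ we have
$\det g\in M_1$. Replacing $X^{F}$ by $\Orb$ therefore amounts to prescribing
the class of $\det x=\det y$ in $M_1/M_1^{2}$. This condition is open and
closed, so Steps 1 and 2 are unaffected. If $\tau$ has no fixed point, then
$Z=T$ and $\Pi=O^{F}$, and we are done. If $\tau$ has a fixed point, choose
$a\in T$ such that $a^{-1}F(a)$ lies in $T_\tau$ and has determinant $-1$. Then
$a$ acts on $O^{F}$, and on $\Pi$ by
$(v,u,y)\mapsto(ava^{-1},aua^{-1},a\cdot y)$, exchanging the two classes in
both cases. So both sides of $\eu(\Pi)=|O^{F}|\,\varepsilon(Z)$ are halved.
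\end{proof}

\subsection{Means and Covariances}
For $f$ of degree $n$, define
\[
\Phi(f)=\sum_{\Orb\subset X^{F}}\omega(\Orb)\,\langle R(f),1_\Orb\rangle.
\]
The weight $\omega$ is $1$, except for involutions with $\kappa=1$. In that
case $\omega=z^{n^{+}-n^{-}}$, where $z\in\C^{\times}$ and $n^{\pm}$ is the
multiplicity of the eigenvalue $\pm1$. For involutions, put
$(a,b)=(z,z^{-1})$ if $\kappa=1$, and $(a,b)=(1,-1)$ if $\kappa=-1$.

Let $\E$ be the Gaussian functional given by the following table, where
$\ell=rm_\xi$ and all covariances not shown are zero.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|c}
X & \mathsf{m}(p_r(\xi)) & \mathsf{c}(p_r(\xi),p_r(\xi^{\gamma}))\\ \hline
\text{alternating} & [2\mid r] & r\\
\text{symmetric} & 1+(d_\xi\delta_\xi^{n-1})^{r}-[2\mid r]\,\delta_\xi^{r/2}
 & r\delta_\xi^{r}\\
\text{involutions} & [\xi=1](a^{r}+b^{r})
 -[2\mid\ell,\ \sigma^{\ell/2}\xi=\xi^{-1}]\,\delta^{\ell/2}
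 & r\delta_\xi^{r}
\end{array}
\]

\begin{proposition}\label{wickprop}
For alternating forms and for involutions, $\Phi(\bp)=\E(\bp)$. For symmetric
forms, $\Phi(\bp)=\delta^{\binom n2}\sgn(w)\,\E(\bp)$.
\end{proposition}
\begin{proof}
By Theorem \ref{lusztigthm}, $\Phi(\bp)$ is the sum over $\tau$ of
\begin{equation}\label{termeqn}
\frac{1}{|T^{F}|}\sum_{y\in N_\tau^{F}}\omega(y)
\sum_{s\in T_\tau^{F}}\lambda(s)\,\varepsilon(Z_{\tau,s}).
\end{equation}
The orbits of $\langle w,\tau\rangle$ on $\{1,\dots,n\}$ are of three types:
\begin{enumerate}
\item a cycle of $w$, of length $\ell$, on which $\tau=1$;
\item a cycle of even length $\ell$, on which $\tau=w^{\ell/2}$;
\item two cycles of length $\ell$, exchanged by $\tau$.
\end{enumerate}
The sets $T^{F}$, $T_\tau^{F}$, $N_\tau^{F}$ and the functions $\lambda$,
$\omega$ are products over these orbits. We factor the sign in the same way,
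and then compute the factors of \eqref{termeqn}.

\emph{The sign.} The map $F$ sends the root $(i,j)$ to $(w(i),w(j))$ if
$\delta=1$, and to its negative if $\delta=-1$. Hence
$\varepsilon(Z)=\delta^{\dim U_Z}(-1)^{\iota}$, where $\iota$ counts the pairs
$i<j$ in a common block with $w(i)>w(j)$. For alternating forms $Z=T$, and the
sign is $1$. In the other cases, let $\tau$ have $n_2$ transpositions, let
there be $o_2$ orbits of type (2), and put
\[
\varepsilon_\tau=(-1)^{o_2}\delta^{n_2}
=\prod_{\text{type (2)}}(-\delta^{\ell/2})\prod_{\text{type (3)}}\delta^{\ell}.
\]
For involutions, $\dim U_Z=n_2$. A pair $\{i,\tau(i)\}$ followed round its
$w$-orbit returns reversed exactly in type (2). So
$\varepsilon(Z)=\varepsilon_\tau$. For symmetric forms, $(-1)^{\iota}$ is the
sign of $w$ on $I_+\cup I_-$, namely $(-1)^{o_2}\sgn(w)$. Also
\[
\dim U_Z=\binom{n-2n_2}{2}-|I_+|\,|I_-|
\equiv\binom n2+n_2+(n-1)|I_-|\pmod 2.
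\]
So $\varepsilon(Z)=\delta^{\binom n2}\sgn(w)\,\varepsilon_\tau\,
\delta^{(n-1)|I_-|}$. We set the first two factors aside.

Now take an orbit containing the index $i$, whose cycle corresponds to the
factor $p_r(\xi)$ of $\bp$. A matrix $y\in N_\tau$ is fixed by $F_X$ exactly
when its nonzero entries satisfy $y_{w(j),w(j')}=\kappa y_{j,j'}^{Q}$. So on
our orbit it is determined by the single entry $\eta=y_{i,\tau(i)}$.

\emph{Type} (1). This does not occur for alternating forms. For symmetric
forms, $\eta\in M_\ell$ is arbitrary and $s_i=\pm1$, so the factor is
$1+d_\xi^{r}\delta^{(n-1)\ell}$. For involutions, $s_i\in M_\ell$ is arbitrary.
The diagonal entries $\pm1$ of $y$ are constant along the cycle if $\kappa=1$,
and alternate if $\kappa=-1$. So the factor is $[\xi=1](a^{\ell}+b^{\ell})$.

\emph{Type} (2). The condition on $\eta$ has the form
$\eta^{Q^{\ell/2}}=\pm\eta^{\gamma}$, with a fixed sign, and has
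$|Q^{\ell/2}-\gamma|$ solutions. The coordinate $s_i$ runs over the subgroup of
order $|Q^{\ell/2}+\gamma|$ in $M_\ell$, which consists of the
$(Q^{\ell/2}-\gamma)$th powers. These two numbers multiply to $|M_\ell|$. So
the factor, apart from its sign, is $[\sigma^{\ell/2}\xi=\xi^{\gamma}]$. For
$\gamma=1$ this is $[2\mid r]$.

\emph{Type} (3). There are $|M_\ell|$ choices of $\eta$, and $s_i\in M_\ell$ is
arbitrary. So the factor, apart from its sign, is
$[\lambda_{\tau(i)}=\lambda_i^{\gamma}]$. On a given pair of cycles, $\tau$ is
determined by $\tau(i)$. The condition holds for $r$ choices of $\tau(i)$ if
the second cycle corresponds to $p_r(\xi^{\gamma})$, and for none otherwise.

To sum over $\tau$ is to divide the cycles of $w$ into singletons and pairs,
and then to choose $\tau$ on each part. A singleton contributes the sum of the
factors of types (1) and (2), which is the mean in the table. A pair
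contributes the sum of the factors of type (3), which is the covariance.
\end{proof}

From now on, $s_{\urho}$ has degree $n$. By Theorem \ref{charthm},
\begin{equation}\label{signeqn}
\Phi(s_{\urho})=\pm\sum_\Orb\omega(\Orb)\langle\chi^{\urho},1_\Orb\rangle,
\end{equation}
where the sign depends only on $\urho$ and the multiplicities are nonnegative.

\section{The Symplectic Cases}

Let $n$ be even and $K\cong Sp_n$. The following contains
\cite[Theorems 2.1.1 and 2.2.1]{henderson}.

\begin{theorem}\label{spthm}
For both values of $\delta$, the multiplicity
$\langle\chi^{\urho},\Ind_{K^{F}}^{G^{F}}(1)\rangle$ is $1$ if every
$\rho_\xi$ is even, and $0$ otherwise.
\end{theorem}
\begin{proof}
The first row of the table says that $\E=\bigotimes_\xi\E_{1,-1,1}$. By
Propositions \ref{wickprop} and \ref{combprop},
\begin{equation}\label{speqn}
\Phi(s_{\urho})=\prod_\xi P_{-,-}(\rho_\xi')
=[\text{every $\rho_\xi$ is even}].
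\end{equation}
Now apply \eqref{signeqn}.
\end{proof}

\section{The Inner Cases}

Let $\theta$ be conjugation by $x$, where $x^{2}=1$ and $F(x)=\kappa x$, so
that $K\cong GL_{n^{+}}\times GL_{n^{-}}$. If $\kappa=1$, then $K^{F}$ is a
product of two general linear groups or of two unitary groups. If $\kappa=-1$,
then $F$ exchanges the factors, so $n^{+}=n^{-}$ and
$K^{F}\cong GL_{n/2}(\Fqs)$. (For $\delta=-1$, this subgroup is denoted
$U_{n/2}(\mathbb{F}_{q^{4}})$ in \cite{henderson}.) The following contains
\cite[Theorems 3.1.1, 3.2.1, 3.3.1 and 3.4.1]{henderson}.

\begin{theorem}\label{innerthm}
The multiplicity $\langle\chi^{\urho},\Ind_{K^{F}}^{G^{F}}(1)\rangle$ vanishes
unless $\rho_\xi=\rho_{\xi^{-1}}$ for all $\xi$ and $\rho_{-1}'$ is even. When
these conditions hold, it equals
\[
P_{\delta}(\rho_1';n^{+}-n^{-})\ \text{ if }\kappa=1,\qquad\qquad
P_{-,-\delta}(\rho_1')\ \text{ if }\kappa=-1.
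\]
\end{theorem}
\begin{proof}
By the third row of the table, $\E$ is a tensor product over the orbits of
$\langle\sigma\rangle$ on $L$, taken together with their inverses. We evaluate
each factor by Proposition \ref{combprop}.

For $\xi=1$ the factor is $\E_{a,b,\delta}$. Up to a sign independent of $z$,
its value on $s_{\rho_1}$ is $\sum_jP_\delta(\rho_1';j)z^{j}$ if $\kappa=1$,
and $P_{-,-\delta}(\rho_1')$ if $\kappa=-1$.

For $\xi=-1$ the factor is $\E_{0,0,\delta}$, with value
$\pm[\rho_{-1}'\text{ even}]$.

Suppose that $\xi\neq\pm1$ lies in the same orbit as $\xi^{-1}$. Then $m_\xi$
is even and $\sigma^{m_\xi/2}\xi=\xi^{-1}$. So the covariance is $r$, and the
mean is $-\delta^{m_\xi/2}$ for odd $r$ and $0$ for even $r$. The factor is
thus $\E_{e,0,1}$ with $e=-\delta^{m_\xi/2}$, and its value is always $\pm1$.

If $\xi$ and $\xi^{-1}$ lie in different orbits, their joint factor is that of
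Proposition \ref{combprop}(2), with value $\pm[\rho_\xi=\rho_{\xi^{-1}}]$.

Multiply these values and apply \eqref{signeqn}, comparing coefficients of
powers of $z$ when $\kappa=1$.
\end{proof}

\section{The Orthogonal Cases}

Let $K=G^{\theta}\cong O_n$. For even $n$, define $\epsilon=\pm1$ by
$K^{F}\cong O_n^{\epsilon}(\Fq)$. For odd $n$ the value of $\epsilon$ is
immaterial, as the second term below vanishes. The following contains
\cite[Theorems 4.1.1, 4.2.1, 4.3.1 and 4.4.1]{henderson}.

\begin{theorem}\label{orththm}
Put $e_\xi=d_\xi\delta_\xi^{n-1}$. Then
\[
\langle\chi^{\urho},\Ind_{K^{F}}^{G^{F}}(1)\rangle
=\frac12\prod_\xi P_{e_\xi,\,\delta_\xi e_\xi}(\rho_\xi)
+\frac{\epsilon}{2}\,[\text{every $\rho_\xi'$ is even}].
\]
\end{theorem}
\begin{proof}
We find the sum and the difference of the multiplicities for the two orbits.
If $\bp$ has $j$ factors, then $\sgn(w)=(-1)^{n+j}$. The substitution
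$p_r\mapsto-p_r$ takes $s_\rho$ to $(-1)^{|\rho|}s_{\rho'}$. So multiplying the
values of a functional on the monomials $\bp$ by $\sgn(w)$ has the following
effect on its value at $s_{\urho}$: all the $\rho_\xi$ are transposed, and a
factor $(-1)^{n+\sum|\rho_\xi|}$ appears.

By the second row of the table, $\E=\bigotimes_\xi\E_{1,e_\xi,\delta_\xi}$.
Hence
\begin{equation}\label{sumeqn}
\Phi(s_{\urho})=\delta^{\binom n2}(-1)^{n+\sum|\rho_\xi|}
\prod_\xi\delta_\xi^{\beta(\rho_\xi)}P_{e_\xi,\,\delta_\xi e_\xi}(\rho_\xi).
\end{equation}
By \eqref{signeqn}, the two multiplicities have sum
$\prod_\xi P_{e_\xi,\delta_\xi e_\xi}(\rho_\xi)$. For odd $n$ they are equal,
and the theorem follows.

Let $n$ be even. Define $\Phi'$ like $\Phi$, but with the type $\epsilon$ of
the stabilizer as weight. If $\tau$ has a fixed point, then $N_\tau^{F}$ is
divided equally between the two orbits, by Step 4 of \S2.1. So its term
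\eqref{termeqn} vanishes.

If $\tau$ has no fixed point and $y\in N_\tau^{F}$, then $S_\tau$ is an
$F$-stable maximal torus of $G_y^{\circ}\cong SO_n$. Its $n$ weights
$t\mapsto t_i$ are negated by $\tau$. On them, $F$ acts as $q$ times the signed
permutation $w^{-1}$ if $\delta=1$, or $\tau w^{-1}$ if $\delta=-1$. The type
is $+$ exactly when this signed permutation lies in the Weyl group of $SO_n$,
that is, when it is even as a permutation of the $n$ weights. So $y$ has type
$\delta^{n/2}\sgn(w)$. Apart from this constant, the term \eqref{termeqn} is the
same as for alternating forms: $Z=T$, and the factors of types (2) and (3)
agree. Therefore \eqref{speqn} gives
\[
\Phi'(s_{\urho})=\delta^{n/2}\,[\text{every $\rho_\xi'$ is even}].
\]

If some $\rho_\xi'$ is not even, the two multiplicities are thus equal. If all
are even, then so are all $|\rho_\xi|$ and $\beta(\rho_\xi)$, and the numbers
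$P$ in \eqref{sumeqn} are positive. So $\Phi(s_{\urho})$ is $\delta^{n/2}$ times
a positive number, and $R(s_{\urho})=\delta^{n/2}\chi^{\urho}$. The multiplicity
for $\epsilon=1$ then exceeds that for $\epsilon=-1$ by $1$.
\end{proof}

The only remaining choice of $K$ is $SO_n$, which is handled as in
\cite[Lemma 4.0.1]{henderson}.

\begin{corollary}
Let $\zeta$ be a character of $M_1$ with $\zeta(-1)=-1$, and define
$(\zeta\urho)_{\zeta\xi}=\rho_\xi$. The multiplicity of $\chi^{\urho}$ in
$\Ind_{(K^{\circ})^{F}}^{G^{F}}(1)$ is the sum of the values in Theorem
\ref{orththm} for $\urho$ and for $\zeta\urho$.
\end{corollary}
\begin{proof}
The character of $K^{F}$ induced from the trivial character of
$(K^{\circ})^{F}$ is $1+\zeta\circ\det$. Tensoring with $\zeta\circ\det$ takes
$R_T^{\lambda}$ to $R_T^{\lambda(\zeta\circ\det)}$, and hence $\chi^{\urho}$ to
$\chi^{\zeta\urho}$.
\end{proof}

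\section{Combinatorics of Symmetric Functions}

It remains to prove Proposition \ref{combprop}. For part (2), counting
matchings gives $\E(p_\nu\otimes p_{\nu'})=[\nu=\nu']\,z_\nu c^{|\nu|}$ for any
two partitions $\nu$ and $\nu'$, where $z_\nu$ is the order of the centralizer
of a permutation of cycle type $\nu$. In degree $d$ this is $c^{d}$ times the
Hall scalar product, for which the Schur functions are orthonormal.

For part (1), write $\E=\E_{a,b,c}$. For a Gaussian variable $x$, the
exponential formula gives
$\sum_j\E(x^{j})t^{j}/j!=\exp(\mathsf{m}(x)t+\mathsf{c}(x,x)t^{2}/2)$.
Apply this with $x=p_r$ and $t=p_r/r$, and multiply over $r$. Using the Cauchy
identity, we obtain
\begin{align*}
\sum_\rho\E(s_\rho)s_\rho=\sum_\nu\frac{\E(p_\nu)}{z_\nu}p_\nu
&=\exp\sum_{r\geq1}\left(\frac{(a^{r}+b^{r})p_r}{r}
 +\frac{c^{r}(p_r^{2}-p_{2r})}{2r}\right)\\
&=\prod_i\frac{1}{(1-ax_i)(1-bx_i)}\prod_{i<j}\frac{1}{1-cx_ix_j}.
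\end{align*}
By Littlewood's identity \cite[I.5, Example 5]{macdonald}, the last product is
the sum of $c^{|\pi|/2}s_\pi$ over the partitions $\pi$ whose columns all have
even length. By Pieri's rule \cite[I.(5.16)]{macdonald}, multiplication by
$\prod_i(1-ax_i)^{-1}$ adds a horizontal strip in all possible ways, with
weight $a$ for each box. Therefore
\[
\E(s_\rho)=\sum c^{|\pi|/2}a^{|\mu|-|\pi|}b^{|\rho|-|\mu|},
\]
summed over the chains $\pi\subset\mu\subset\rho$ in which $\rho/\mu$ and
$\mu/\pi$ are horizontal strips and $\pi$ has even columns.

To choose $\mu$ is to choose, independently for each $i$, how many of the
$m_i(\rho')$ columns of length $i$ lose a box. Then $\pi$ is forced: each odd
column of $\mu$ loses a box. A column of $\rho$ of odd length $i$ has weight
$c^{\lfloor i/2\rfloor}a$ if it is intact in $\mu$, and
$c^{\lfloor i/2\rfloor}b$ if not. For even $i$, the two weights are $c^{i/2}$
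and $c^{i/2}\cdot abc$, since $c^{2}=1$. Summing over the choices gives the
product in Proposition \ref{combprop}(1). \qed

\end{document}
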